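\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\title{Perfect cloaking of water waves by a smooth sea bed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
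A structure in the sea is perfectly cloaked from an incident wave if it generates no outgoing wave in any direction. Computations by Porter and Newman indicate that a vertical cylinder can be cloaked by reshaping the bed around it. We prove that perfect cloaking is possible in the full three-dimensional linear theory. For any depth, any frequency and any finite set of incident directions, every sufficiently thin vertical cylinder is perfectly cloaked by an arbitrarily small $C^\infty$ deformation of the bed, supported in a prescribed annulus. Moreover, finitely many complete far-field patterns at one frequency do not distinguish a flat bed from an uneven one.
\end{abstract}

\noindent\textbf{Key words.} linear water waves, cloaking, invisibility, inverse scattering, non-uniqueness, moment problem

\section{Introduction}
Cloaking means surrounding an object by a passive structure such that the two together scatter no waves. The subject originated in electrostatics and optics and has since been taken up in acoustics, elasticity and hydrodynamics. For water waves it has a practical motivation, because scattered waves are responsible for the mean drift forces on offshore structures. It is also more constrained, because the fluid is homogeneous and only its boundary can be designed.

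We consider time-harmonic waves of small amplitude on a fluid layer, with horizontal coordinates $x\in\R^2$ and vertical coordinate $z$. The free surface at rest is $\{z=H\}$. The bed is $\{z=h(x)\}$, where $h<H$ is supported in the closure of an annulus
\[
\A:=\{x\in\R^2:R_0<|x|<R\},\qquad 0<R_0<R.
\]
Inside the annulus stands a rigid vertical cylinder with cross-section $aS$. Here $S\subset\R^2$ is a bounded Lipschitz domain with connected exterior, for instance the unit disk, and $a=0$ means that there is no cylinder. The velocity potential $\phi$ satisfies (see \cite{KMV})
\begin{equation}\label{eq:ww}
\begin{cases}
\Delta\phi=0&\text{in the fluid},\\
\partial_z\phi=\nu\phi&\text{on the free surface},\\
\partial_n\phi=0&\text{on the bed and on the cylinder},
\end{cases}
\end{equation}
where $\nu=k\tanh kH$ and $k>0$ is the wave number. The plane wave with direction $d\in\mathbb S^1$ is $\phi^{\mathrm i}_d=e^{\ii kd\cdot x}\cosh kz$. For $|x|>R$ the scattered field is required to have the form
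\begin{equation}\label{eq:modes}
\phi-\phi_d^{\mathrm i}=U_0(x)\cosh kz+\sum_{j\ge1}U_j(x)\cos\kappa_jz,\qquad \kappa_j\tan\kappa_jH=-\nu,\quad\kappa_j>0,
\end{equation}
where the sum decays exponentially as $|x|\to\infty$ and $U_0$ is a radiating solution of $\Delta U_0+k^2U_0=0$. By conservation of energy and Rellich's lemma, $U_0$ is uniquely determined, even in the presence of trapped modes. We speak of \emph{perfect cloaking} if the far-field pattern of $U_0$ vanishes identically, or equivalently if $U_0=0$.

\begin{problem}\label{problem}
Can the bed $h$ be chosen such that a vertical cylinder is perfectly cloaked from a given plane wave?
\end{problem}

Our main result answers this question affirmatively for thin cylinders, and for any finite number of waves at once.

\begin{thm}\label{main}
Let $k$, $H$, $\A$ and $S$ be as above, and let $d_1,\dots,d_N\in\mathbb S^1$, $\ell\in\mathbb N$ and $\delta>0$. Then there exists $a_0>0$ such that for every $a\in[0,a_0]$ there is a real function $h\in C^\infty(\R^2)$ with the following properties:
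\begin{itemize}
\item[(a)] $h\not\equiv0$, $\supp h\subset\overline\A$, and $\|h\|_{C^\ell}<\delta$;
\item[(b)] for each $d\in\{\pm d_1,\dots,\pm d_N\}$, problem \eqref{eq:ww} has a solution $\phi$ such that $\phi-\phi^{\mathrm i}_d$ decays exponentially as $|x|\to\infty$.
\end{itemize}
\end{thm}

The case $a=0$ is a non-uniqueness result for the inverse problem: no finite set of plane waves of one frequency distinguishes the flat bed from all other smooth beds, even if the far field is measured in every direction.

Cloaks based on singular changes of variables \cite{GLU,PSS} require degenerate anisotropic media. For water waves this approach has been carried out in the shallow-water approximation, see, e.g., \cite{ZA}. Within the full linear theory, Newman \cite{Newman} reduced the energy scattered by a circular cylinder to very small values by numerically optimizing surrounding bodies. Porter and Newman \cite{PN} did the same with an annular region of variable depth, and regarded their results as strong evidence for a positive answer to Problem \ref{problem}. To our knowledge no proof has been given, for a cylinder of any size.

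On the rigorous side, Bonnet-Ben Dhia, Nazarov and Taskinen \cite{BNT} constructed invisible beds for the two-dimensional water-wave problem, in which the far field consists of a reflection and a transmission coefficient. For the Helmholtz equation, Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN} constructed inhomogeneities whose far fields vanish for finitely many pairs of incident and observation directions. We take from these works the strategy of correcting a perturbation that is invisible to first order by a fixed-point argument. Both of them impose finitely many scalar conditions. Very recently, Wu and Yang \cite{WY1,WY2} and Yin \cite{Yin} used fixed-point arguments in weighted Fourier spaces to construct pairs of acoustic scatterers with the same complete far-field pattern for one plane wave.

Two features separate Problem \ref{problem} from the results in \cite{BNT,BCN}. First, infinitely many conditions have to be met. Their dependence on the bed is severely ill-posed, and every correction of the bed scatters waves of its own. We deal with this by ripples that accumulate at the outer rim of $\A$. Second, the linearized problem is degenerate. For instance, to first order a bed scatters nothing at right angles to the incident wave. We show that every degeneracy of the linearization, apart from an exact reciprocity relation, is removed at second order.

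Section \ref{sec:forward} treats the forward problem and gives an exact formula for the outgoing wave. In Section \ref{sec:operator} we define the forward operator and show that the range of its Fr\'echet derivative has finite codimension. Section \ref{sec:existence} analyzes the second derivative and proves Theorem \ref{main}. Conclusions are drawn in Section \ref{sec:conclusions}, and an appendix contains a lemma on quadratic maps.

\section{The forward problem}\label{sec:forward}
We rescale lengths such that $k=1$, and we rescale $a$ such that $\overline S$ lies in the unit disk $B_1$. After discarding repetitions, the vectors $\pm d_1,\dots,\pm d_N$ are pairwise distinct. We put $n:=2N$ and denote by $v_1,\dots,v_n$ the linearly independent real waves $\cos(d_j\cdot x)$ and $\sin(d_j\cdot x)$. By linearity it suffices to cloak the cylinder from the incident fields $v_j\cosh z$. We may assume that $\ell\ge n+2$.

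We write $\zeta=x_1+\ii x_2=|x|e^{\ii\theta}$, $\partial=\frac12(\partial_1-\ii\partial_2)$ and $\db=\frac12(\partial_1+\ii\partial_2)$. The cylindrical waves $e_m:=J_m(|x|)e^{\ii m\theta}$ satisfy
\begin{equation}\label{eq:em}
2\partial e_m=e_{m-1},\qquad 2\db e_m=-e_{m+1},\qquad
e_m=\Big(\frac\zeta2\Big)^m\sum_{i\ge0}\frac{(-|x|^2/4)^i}{i!\,(m+i)!}\quad(m\ge0).
\end{equation}

\subsection{A real boundary value problem on a bounded domain}
The fields that we seek contain no outgoing wave, so we are free to replace the radiation condition by a real one. Fix $R'>R$ such that $J_m'(R')\neq0$ for all $m\in\mathbb Z$, and let
\[
\Omega_a:=(B_{R'}\setminus a\overline S)\times(0,H),\qquad \Omega_0:=B_{R'}\times(0,H),\qquad \Gamma:=\partial B_{R'}\times(0,H).
\]
The functions $e^{\ii m\theta}\cosh z$ and $e^{\ii m\theta}\cos\kappa_jz$ form an orthogonal basis of $L^2(\Gamma)$. Let $\Lambda$ be the operator which annihilates the former and multiplies the latter by $\kappa_jK_m'(\kappa_jR')/K_m(\kappa_jR')$, where $K_m$ is the modified Bessel function. These numbers are negative and of size $O(\kappa_j+|m|)$. Hence $\Lambda$ is real, symmetric, non-positive, and bounded from $H^{1/2}(\Gamma)$ to its dual.

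For $v\in\{v_1,\dots,v_n\}$ we solve \eqref{eq:ww} in $|x|<R'$ with the boundary condition
\begin{equation}\label{eq:bc}
\partial_n(\phi-v\cosh z)=\Lambda\phi\quad\text{on }\Gamma.
\end{equation}
We pull this problem back to $\Omega_a$ by the map $(x,z)\mapsto(x,z+h(x)(1-z/H))$. It then consists in finding $\phi\in H^1(\Omega_a)$ such that
\begin{equation}\label{eq:weak}
b_{a,h}(\phi,\chi):=\int_{\Omega_a}\mathbf B_h\nabla\phi\cdot\nabla\chi-\nu\int_{\{z=H\}}\phi\chi-\langle\Lambda\phi,\chi\rangle=\int_\Gamma\chi\,\partial_nv\cosh z
\end{equation}
for all $\chi\in H^1(\Omega_a)$. The symmetric matrix $\mathbf B_h$ is a rational function of $h$ and $\nabla h$, and it is the identity where both vanish. In this form the problem also makes sense for small complex $h$. The potential on the bed is $u:=\phi(\cdot,0)$.

We will use extension operators $E_a:H^1(\Omega_a)\to H^1(\Omega_0)$ that are bounded uniformly for small $a$. To construct them, subtract from $\phi(\cdot,z)$ its mean over $a(B_2\setminus\overline S)$, apply the rescaled Stein extension operator \cite[Ch.~VI]{Stein} of $B_2\setminus\overline S$, and add the mean back. Since Stein's operator is bounded on both $L^2$ and $H^1$, the uniform bound follows from Poincar\'e's inequality and scaling.

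\begin{prop}\label{prop:wellposed}
There exist $a_1,\delta_1,C>0$ such that the following holds for $0\le a\le a_1$ and all complex $h\in C^{\ell,1/2}(\R^2)$ with $\supp h\subset\overline\A$ and $\|h\|_{C^{\ell,1/2}}<\delta_1$. Problem \eqref{eq:weak} has a unique solution $\phi_{a,h}$. It depends holomorphically on $h$, it is real if $h$ is real, and $\|\phi_{a,h}\|_{H^1}\le C$. Its trace $u_{a,h}$ on the bed satisfies
\begin{equation}\label{eq:traces}
\|u_{0,h}-v\|_{C^\ell(\overline\A)}\le C\|h\|_{C^{\ell,1/2}},\qquad \|u_{a,h}-u_{0,h}\|_{C^\ell(\overline\A)}\le Ca.
\end{equation}
\end{prop}

\begin{proof}
We take $a_1\le R_0/2$. The trace inequality in the variable $z$ yields
\begin{equation}\label{eq:garding}
\Re b_{a,0}(\phi,\bar\phi)\ge\tfrac12\|\nabla\phi\|_{L^2}^2-C\|\phi\|_{L^2}^2
\end{equation}
uniformly in $a$. Thus $b_{a,0}$ defines a Fredholm operator of index zero. For $a=0$ this operator is injective. Indeed, the coefficient of $\cosh z$ in a null function solves the homogeneous Neumann problem for $\Delta+1$ in $B_{R'}$ and vanishes by the choice of $R'$. The coefficient $U$ of $\cos\kappa_jz$ satisfies $\int|\nabla U|^2+\kappa_j^2|U|^2\le0$.

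We claim that the operators are uniformly invertible for small $a$. Otherwise there are $a\to0$ and $\phi_a$ with $\|\phi_a\|_{H^1}=1$ and $b_{a,0}(\phi_a,\cdot)\to0$ in norm. A subsequence of $E_a\phi_a$ converges weakly in $H^1(\Omega_0)$ and strongly in $L^2$ to a null function of $b_{0,0}$, that is, to zero. This contradicts \eqref{eq:garding}. A Neumann series now gives existence, uniqueness, boundedness and holomorphy for small $h$. Reality follows from uniqueness.

Testing the equation for $\phi_{0,h}$ with $E_a\chi$, we find
\[
b_{a,h}(\phi_{a,h}-\phi_{0,h},\chi)=\int_{aS\times(0,H)}\nabla\phi_{0,h}\cdot\nabla E_a\chi-\nu\int_{aS\times\{H\}}\phi_{0,h}\,E_a\chi .
\]
By elliptic regularity, $\phi_{0,h}$ is uniformly bounded in $C^1(\overline{B_{R_0/2}}\times[0,H])$. So the right hand side is at most $Ca\|\chi\|_{H^1}$, and $\|\phi_{a,h}-\phi_{0,h}\|_{H^1}\le Ca$.

Near $\overline\A\times\{0\}$, both functions solve $\Div(\mathbf B_h\nabla\phi)=0$ with vanishing conormal derivative, and $\mathbf B_h$ is close to the identity in $C^{\ell-1,1/2}$. The local Schauder estimates \cite{ADN}, applied to $\phi_{0,h}-v\cosh z$ and to $\phi_{a,h}-\phi_{0,h}$, give \eqref{eq:traces}.
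\end{proof}

\subsection{The amplitude functionals}
Let $h$ be real. Let $\phi_j$ be the solution for $v=v_j$, viewed in the physical domain, and let $u_j(x)=\phi_j(x,h(x))$ be its trace on the bed. For an entire solution $\psi$ of $\Delta\psi+\psi=0$ we set $\Psi:=\psi\cosh z$ and
\[
\cA_j(\psi):=\int_\Gamma(\phi_j\,\partial_n\Psi-\Psi\,\partial_n\phi_j).
\]

\begin{lem}\label{lem:amplitude}
The functionals $\cA_j$ have the following properties.
\begin{itemize}
\item[(a)] If $\cA_j(e_m)=0$ for all $m\ge0$, then $\phi_j$ extends to a solution of \eqref{eq:ww} in the whole fluid, and $\phi_j-v_j\cosh z$ decays exponentially.
\item[(b)] $\cA_i(v_j)=\cA_j(v_i)$ for all $i,j$.
\item[(c)] With $\eta:=\sinh h$ we have
\begin{equation}\label{eq:amplitude}
\cA_j(\psi)=\int_\A\eta\,\nabla u_j\cdot\nabla\psi\dd x+\int_{aS\times(0,H)}\nabla E_a\phi_j\cdot\nabla\Psi-\nu\int_{aS\times\{H\}}\Psi\,E_a\phi_j .
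\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Near $\Gamma$, write the coefficient of $\cosh z$ in $\phi_j$ as $v_j+\tilde v_j$. By \eqref{eq:bc} we have $\partial_n\tilde v_j=0$ on $\partial B_{R'}$, and therefore
\[
\cA_j(\psi)=\Big(\int_0^H\cosh^2z\dd z\Big)\int_{\partial B_{R'}}\tilde v_j\,\partial_n\psi .
\]
Since $\tilde v_j$ is real and $J_m'(R')\ne0$, the assumption in (a) implies $\tilde v_j=0$ on $\partial B_{R'}$. Hence the Cauchy data of $\phi_j-v_j\cosh z$ on $\Gamma$ are those of a series in the decaying modes $K_m(\kappa_i|x|)e^{\ii m\theta}\cos\kappa_iz$. This series provides the extension.

Green's formula gives $\int_\Gamma(\phi_i\partial_n\phi_j-\phi_j\partial_n\phi_i)=0$. The terms containing $\Lambda$ cancel by symmetry, and $\int_{\partial B_{R'}}(v_i\partial_nv_j-v_j\partial_nv_i)=0$. What remains is (b).

For (c) we apply Green's formula to $\phi_j$ and $\Psi$. The free surface does not contribute, as $\partial_z\Psi=\nu\Psi$ there. On the bed, with the normal pointing out of the fluid,
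\[
\partial_n\Psi\dd S=(\cosh h\,\nabla h\cdot\nabla\psi-\psi\sinh h)\dd x=\Div(\eta\nabla\psi)\dd x .
\]
An integration by parts yields the first term in \eqref{eq:amplitude}. The integral of $\phi_j\partial_n\Psi$ over the wall of the cylinder is turned into the other two terms by the divergence theorem in $aS\times(0,H)$.
\end{proof}

From now on we use $\eta$ as the unknown and set $h=\operatorname{arsinh}\eta$. For complex $\eta$ we take \eqref{eq:amplitude} as the definition of $\cA_j$.

\section{The forward operator and its Fr\'echet derivative}\label{sec:operator}
For large $m$ the wave $e_m$ is essentially a multiple of $\zeta^m$. So \eqref{eq:amplitude} leads to a holomorphic moment problem, which we study first.

\subsection{Holomorphic moments}
Let $t:=\log(R/|x|)$. For an integer $s\ge0$ we introduce the spaces $L_s$ of functions on $\A$ and $Y_s$ of complex sequences $y=(y_m)_{m\ge1}$, with norms
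\[
\|f\|_{L_s}:=\|t^{-s}f\|_{L^2(\A)},\qquad \|y\|_{Y_s}^2:=\sum_{m\ge1}m^{2s+1}|y_m|^2 .
\]
By Hardy's inequality $H_0^s(\A)\subset L_s$. The embedding $Y_{s+1}\subset Y_s$ is compact. We define
\[
Mf:=(M_mf)_{m\ge1},\qquad M_mf:=\int_\A f\,(\zeta/R)^m\dd x .
\]
Part (b) of the next lemma is a form of the familiar principle that a Toeplitz operator on the Bergman space depends, to leading order, only on the boundary values of its symbol. It will be important that the smoothness required of $g$ does not depend on $s$.

\begin{lem}\label{lem:moments}
For every $s\ge0$ the following holds.
\begin{itemize}
\item[(a)] $M:L_s\to Y_s$ is bounded.
\item[(b)] If $g\in C^2(\overline\A)$, $f\in L_s$ and $Mf\in Y_{s+1}$, then
\[
\|M(gf)\|_{Y_{s+1}}\le C_s\|g\|_{C^2}\big(\|f\|_{L_s}+\|Mf\|_{Y_{s+1}}\big).
\]
\item[(c)] There is a bounded real-linear operator $K:Y_s\to H_0^s(\A;\R)$, independent of $s$, such that $MKp=p$.
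\end{itemize}
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $f_j(t):=R^2e^{-2t}\int_0^{2\pi}fe^{\ii j\theta}\dd\theta$, extended by zero to all $t>0$. Then $M_mf=\int_0^\infty f_me^{-mt}\dd t$. By Parseval's identity the numbers $\alpha_j:=\|t^{-s}f_j\|_{L^2}$ satisfy $\sum_j\alpha_j^2\le C\|f\|_{L_s}^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_0^\infty t^i|f_j|e^{-mt/2}\dd t\le C\alpha_j\,m^{-s-i-1/2},\qquad i=0,1,
\end{equation}
and (a) follows.

For (b), write $g=\sum_j\hat g_je^{\ii j\theta}+t\tilde g$, where $\hat g_j$ are the Fourier coefficients of $g$ on $|x|=R$. Then $\sum_j(1+|j|)|\hat g_j|+\|\tilde g\|_\infty\le C\|g\|_{C^2}$. The term $t\tilde gf\in L_{s+1}$ is covered by (a). It remains to consider
\[
M_m(e^{\ii j\theta}f)=\int_0^\infty f_{m+j}\,e^{-mt}\dd t .
\]
If $|j|\le m/2$, then $|e^{-mt}-e^{-(m+j)t}|\le|j|te^{-mt/2}$, so by \eqref{eq:CS} this integral differs from $M_{m+j}f$ by at most $C|j|\alpha_{m+j}m^{-s-3/2}$. If $|j|>m/2$, the integral itself is bounded by $C\alpha_{m+j}m^{-s-1/2}\le2C|j|\alpha_{m+j}m^{-s-3/2}$. Thus
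\[
\|M(e^{\ii j\theta}f)\|_{Y_{s+1}}\le C(1+|j|)\big(\|f\|_{L_s}+\|Mf\|_{Y_{s+1}}\big),
\]
and summation over $j$ proves (b).

For (c), choose $0\le\chi\in C_c^\infty(0,\log(R/R_0))$, $\chi\not\equiv0$, and set
\[
Kp:=\Re\sum_{m\ge1}c_mp_m\,\chi(mt)e^{-\ii m\theta},\qquad c_m^{-1}:=\pi R^2\int_0^\infty\chi(mt)e^{-(m+2)t}\dd t .
\]
Then $MKp=p$ and $c_m\le Cm$. The functions $\chi(mt)e^{-\ii m\theta}$ belong to $C_c^\infty(\A)$. They are orthogonal for the $H^s$ norm in the coordinates $(t,\theta)$, with norms $O(m^{s-1/2})$. This gives the bound.
\end{proof}

\subsection{Formulation of the forward operator}
Let $s_0:=n+\ell+1$. Let $\Sigma\subset C_c^\infty(\A;\R)$ be a finite-dimensional subspace, which will be chosen in Section \ref{sec:existence}. For $s\ge s_0$ we consider the real Hilbert space
\[
\cX_s:=\Sigma\times Y_s\times Y_{s+1}\times\dots\times Y_{s+n-1}.
\]
To $\bp=(\sigma,p^0,\dots,p^{n-1})\in\cX_s$ we associate the functions
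\begin{equation}\label{eq:eta}
\eta:=\sigma+\sum_{q=0}^{n-1}\Delta^qKp^q\in H_0^{s-n+1}(\A;\R),\qquad w_q:=(-4\partial)^qKp^q\in L_s .
\end{equation}
We identify $\sigma$ with $(\sigma,0,\dots,0)$. Since $s-n+1\ge\ell+2$, the extension of $\eta$ by zero belongs to $C^{\ell,1/2}(\R^2)$. Using $\Delta=4\db\partial$ and $\db\zeta^m=0$, we obtain by integration by parts
\begin{align}
M(g\eta)&=M(g\sigma)+M\Big(\sum_{q=0}^{n-1}w_q\,\db^qg\Big),&& g\in C^{n-1}(\overline\A),\label{eq:parts}\\
M_mw_q&=\Big(\frac4R\Big)^q\frac{m!}{(m-q)!}\,p^q_{m-q},&& m>q.\label{eq:wq}
\end{align}
By \eqref{eq:parts}, the $n$ sequences $p^q$ act on a wave through $n$ different derivatives of it. This will allow us to control $n$ waves independently with one bed.

For $u\in C^n(\overline\A)$ we define the sequence of normalized amplitudes
\[
y(\bp,u)_m:=m!\,(2/R)^m\int_\A\eta\,\nabla u\cdot\nabla e_{m+1}\dd x,\qquad m\ge1 .
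\]

\begin{lem}\label{lem:leading}
For every $s\ge s_0$,
\[
\|y(\bp,u)\|_{Y_s}+\Big\|y(\bp,u)-M\Big(\sum_{q=0}^{n-1}w_q\,\db^{q+1}u\Big)\Big\|_{Y_{s+1}}\le C_s\|u\|_{C^n}\|\bp\|_{\cX_s}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:parts} and Lemma \ref{lem:moments}(a),
\begin{equation}\label{eq:geta}
\|M(g\eta)\|_{Y_s}\le C\|g\|_{C^{n-1}}\|\bp\|_{\cX_s}.
\end{equation}
From \eqref{eq:em} we get $\nabla u\cdot\nabla e_{m+1}=e_m\db u-e_{m+2}\partial u$. Inserting the power series yields
\[
y(\bp,u)_m=M_m(\eta\,\db u)+\sum_{i\ge1}\beta_{m,i}M_m\big(\eta|x|^{2i}\db u\big)+\sum_{i\ge0}\beta'_{m,i}M_m\big(\eta|x|^{2i}\zeta^2\partial u\big)
\]
with constants satisfying $|\beta_{m,i}|,|\beta'_{m,i}|\le1/(m\,i!)$. The $C^{n-1}$ norm of $|x|^{2i}$ on $\overline\A$ grows at most exponentially in $i$. Hence, by \eqref{eq:geta}, both series converge in $Y_{s+1}$ with the asserted bound. To the first term we apply \eqref{eq:parts} and \eqref{eq:geta} with $g=\db u$, noting that $g\sigma\in L_{s+1}$.
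\end{proof}

For small $\bp\in\cX_{s_0}$ we now define the forward operator, with values in the real Hilbert space $\cY:=(\R\times\C\times Y_{s_0})^n$, by
\[
\cF_a(\bp):=\Big(\cA_j(e_0),\ \cA_j(e_1),\ \big(m!\,(2/R)^m\cA_j(e_{m+1})\big)_{m\ge1}\Big)_{j=1}^n .
\]
By Lemma \ref{lem:amplitude}(a), every zero of $\cF_a$ is a perfect cloak.

The Jacobi--Anger expansion represents $v_i$ as $\Re\sum_{m\ge0}c_{i,m}e_m$ with bounded coefficients. Therefore $\cA_j(v_i)=\lambda_{ji}(\cF_a(\bp))$, where the functional $\lambda_{ji}\in\cY^*$ is obtained by inserting this expansion term by term. By Lemma \ref{lem:amplitude}(b), $\cF_a$ takes values in the closed subspace
\[
\cY_0:=\bigcap_{i,j}\ker(\lambda_{ij}-\lambda_{ji}).
\]

\begin{prop}\label{prop:analytic}
There is a ball $\mathcal U\subset\cX_{s_0}$ around $0$ on which the maps $\cF_a:\mathcal U\to\cY_0$, $0\le a\le a_1$, are well defined and real analytic, and
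\begin{equation}\label{eq:C1}
\sup_{\mathcal U}\big(\|\cF_a-\cF_0\|+\|\cF_a'-\cF_0'\|\big)\le Ca .
\end{equation}
Moreover, $\cF_0(0)=0$, and the derivative $\mathcal L:=\cF_0'(0)$ is obtained by replacing $\cA_j(\psi)$ with $\int_\A\eta\nabla v_j\cdot\nabla\psi\dd x$.
\end{prop}

\begin{proof}
By \eqref{eq:amplitude}, the sequence component of $\cF_a(\bp)$ for the $j$-th wave is $y(\bp,u_j)+y^{\rm cyl}_j$, where $y^{\rm cyl}_j$ comes from the integrals over $aS$. On $B_{R_0}$ we have $|e_{m+1}|+|\nabla e_{m+1}|\le C(R_0/2)^m/m!$. Hence
\begin{equation}\label{eq:cyl}
|(y^{\rm cyl}_j)_m|\le Ca\,(R_0/R)^m .
\end{equation}
Proposition \ref{prop:wellposed}, Lemma \ref{lem:leading} and \eqref{eq:cyl} remain valid on a ball in the complexification of $\cX_{s_0}$. They show that on this ball $\cF_a$ is bounded and $\|\cF_a-\cF_0\|\le Ca$ in $(\C^2\times Y_{s_0})^n$. Each coordinate of $\cF_a$ is holomorphic, so $\cF_a$ is holomorphic. Cauchy's estimate gives \eqref{eq:C1} on a smaller ball. The last assertion follows from \eqref{eq:amplitude} and \eqref{eq:traces}.
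\end{proof}

\subsection{Range of the derivative and smoothness of zeros}
In view of Lemma \ref{lem:leading} we introduce the vector $w:=(w_q)_q$ and the $n\times n$ matrices
\[
V:=\big(\db^{q+1}u_j\big)_{j,q},\qquad V_0:=\big(\db^{q+1}v_j\big)_{j,q}.
\]
The matrix $V_0(x)$ is invertible for every $x$. Indeed, after passing from cosines and sines to exponentials, its entries become $(\pm\frac\ii2d_j)^{q+1}e^{\pm\ii d_j\cdot x}$, where $d_j$ is read as a complex number in the first factor. Up to non-zero row factors this is a Vandermonde matrix with distinct nodes. By \eqref{eq:traces} we may shrink $\mathcal U$ and $a_1$ such that $V$ is invertible on $\overline\A$ as well. Since $\ell\ge n+2$, the entries of $V^{-1}$ belong to $C^2(\overline\A)$.

\begin{prop}\label{prop:fredholm}
\begin{itemize}
\item[(a)] The image under $\mathcal L$ of $\{\bp\in\cX_{s_0}:\sigma=0\}$ is closed and has finite codimension in $\cY$.
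\item[(b)] If $0\le a\le a_1$, $\bp\in\mathcal U$ and $\cF_a(\bp)=0$, then $\eta\in C^\infty(\R^2)$.
\end{itemize}
\end{prop}

\begin{proof}
We apply $M$ and $K$ to vectors componentwise.

(a) Given $y\in Y_{s_0}^n$, put $f:=V_0^{-1}Ky\in L_{s_0}^n$. By \eqref{eq:wq} there are $p^q\in Y_{s_0+q}$, depending boundedly and real-linearly on $y$, such that $M_mw_q=M_mf_q$ for all $m>q$. Then $M_m(w-f)=0$ for $m\ge n$, and Lemma \ref{lem:moments}(b) shows that
\[
M(V_0w)-y=M\big(V_0(w-f)\big)
\]
is bounded in $Y_{s_0+1}^n$ by $C\|y\|_{Y_{s_0}^n}$. By Lemma \ref{lem:leading}, the sequence component of $\mathcal L(0,p^0,\dots,p^{n-1})$ differs from $M(V_0w)$ by a term with the same bound. The other components of $\cY$ are finite-dimensional. So the restriction of $\mathcal L$ to $\{\sigma=0\}$ has a right inverse modulo compact operators, and the claim follows from Riesz theory.

(b) Suppose that $\bp\in\cX_s$ for some $s\ge s_0$. Then $Vw\in L_s^n$. The equation $\cF_a(\bp)=0$, Lemma \ref{lem:leading} and \eqref{eq:cyl} imply $M(Vw)\in Y_{s+1}^n$. Applying Lemma \ref{lem:moments}(b) with the entries of $V^{-1}$, we obtain $Mw\in Y_{s+1}^n$. By \eqref{eq:wq} this means that $\bp\in\cX_{s+1}$. By induction $\eta\in H_0^s(\A)$ for all $s$, so its extension by zero is smooth.
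\end{proof}

\section{Existence results}\label{sec:existence}
The formula for $\mathcal L$ does not depend on $\Sigma$. Let $\cR$ be the range of $\mathcal L$ when $\sigma$ is allowed to run through all of $C_c^\infty(\A;\R)$. By Proposition \ref{prop:fredholm}(a), $\cR$ is a closed subspace of $\cY_0$ of finite codimension $r$. Let
\[
\pi:\cY_0\to\cY_0/\cR\cong\R^r
\]
be the quotient map. We will reach the $r$ missing directions at second order.

\subsection{The second derivative}
For $\sigma\in C_c^\infty(\A;\R)$ we write $\cF_0(\varepsilon\sigma)=\varepsilon\mathcal L\sigma+\varepsilon^2\cF^{(2)}(\sigma)+O(\varepsilon^3)$. We restrict the quadratic map $\cF^{(2)}$ to the space
\[
\mathcal E:=P\,C_c^\infty(\A;\R),\qquad P:=\prod_{j=1}^N\big(\Delta^2+4(d_j\cdot\nabla)^2\big).
\]
The operator $P$ contains all the factors $\Delta\pm2\ii d_j\cdot\nabla=e^{\mp\ii d_j\cdot x}(\Delta+1)e^{\pm\ii d_j\cdot x}$. As $\Div(\sigma\nabla e^{\ii d\cdot x})=\ii d\cdot\nabla(\sigma e^{\ii d\cdot x})$, it follows that
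\begin{equation}\label{eq:nonrad}
\Div(\sigma\nabla v_j)\in(\Delta+1)C_c^\infty(\A)\qquad\text{for }\sigma\in\mathcal E,\ j=1,\dots,n .
\end{equation}
In particular $\mathcal L\sigma=0$ for $\sigma\in\mathcal E$. Let
\[
G(\xi):=\frac{|\xi|-\nu\tanh|\xi|H}{|\xi|\,(|\xi|\tanh|\xi|H-\nu)},\qquad\xi\in\R^2 .
\]
This function is smooth apart from a simple pole on $|\xi|=1$, where we take the principal value. For large $|\xi|$ it is a classical symbol with principal part $|\xi|^{-1}$.

\begin{lem}\label{lem:variation}
Let $a=0$ and $\eta=\varepsilon\sigma$ with $\sigma\in\mathcal E$. Then
\[
\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}u_j=-G(D)\Div(\sigma\nabla v_j).
\]
\end{lem}

\begin{proof}
We differentiate the condition $\partial_z\phi_j=\nabla h\cdot\nabla_x\phi_j$ on $z=h$. This shows that the domain derivative $\phi'$ is harmonic in $\Omega_0$ and satisfies the free surface condition, $\partial_n\phi'=\Lambda\phi'$ on $\Gamma$, and
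\[
\partial_z\phi'=\nabla\sigma\cdot\nabla v_j-\sigma v_j=\Div(\sigma\nabla v_j)=:f\quad\text{on }z=0 .
\]
Since $\partial_z(v_j\cosh z)=0$ on $z=0$, the derivative of $u_j$ is $\phi'(\cdot,0)$. In the infinite layer, a harmonic function with these conditions on $z=0$ and $z=H$ is given by the Fourier transform
\[
-\frac{|\xi|\cosh|\xi|(H-z)-\nu\sinh|\xi|(H-z)}{|\xi|\,(|\xi|\sinh|\xi|H-\nu\cosh|\xi|H)}\,\hat f(\xi).
\]
By \eqref{eq:nonrad}, $\hat f$ cancels the pole, so this solution decreases rapidly in $x$. By Rellich's lemma it contains only decaying modes for $|x|>R$, and therefore it satisfies the condition on $\Gamma$. By uniqueness it equals $\phi'$.
\end{proof}

\begin{prop}\label{prop:indefinite}
Let $\lambda\in\cY^*$ vanish on $\cR$ but not on $\cY_0$. Then the quadratic form $\lambda\circ\cF^{(2)}$ is positive definite on subspaces of $\mathcal E$ of arbitrarily large dimension.
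\end{prop}

\begin{proof}
\emph{Step 1: a kernel representing $\lambda$.} Written in terms of the amplitudes, $\lambda$ has the form $\sum_j\Re\sum_{m\ge0}\gamma_{j,m}\cA_j(e_m)$, where $\gamma_{j,0}\in\R$ and $|\gamma_{j,m+1}|\le Cm^{s_0+1}m!\,(2/R)^m$ for $m\ge1$. By \eqref{eq:em} the series
\[
\psi_j:=\Re\sum_{m\ge0}\gamma_{j,m}e_m
\]
converge in $C^\infty(B_R)$ to real solutions of the Helmholtz equation. These solutions determine $\lambda$. For $a=0$ and small $\eta\in C_c^\infty(\A;\R)$ we have $\lambda(\cF_0(\eta))=\sum_j\int\eta\nabla u_j\cdot\nabla\psi_j\dd x$. As $\lambda$ vanishes on $\cR$, it follows that
\begin{equation}\label{eq:trace}
\sum_j\nabla v_j\cdot\nabla\psi_j=0\quad\text{in }\A .
\end{equation}
On $B_R\times B_R$ we define the real analytic functions
\[
W(x,x'):=\sum_j\big(\psi_j(x)v_j(x')+v_j(x)\psi_j(x')\big),\qquad W_{\alpha\beta}:=\partial_{x_\alpha}\partial_{x'_\beta}W,\quad\alpha,\beta\in\{1,2\}.
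\]
The $W_{\alpha\beta}$ do not all vanish identically. Otherwise $W=\Delta_x\Delta_{x'}W=0$. The linear independence of the $v_j$ would then give $\psi_j=\sum_ic_{ji}v_i$ with an antisymmetric matrix $(c_{ji})$, and $\lambda=\sum c_{ji}\lambda_{ji}$ would vanish on $\cY_0$.

\emph{Step 2: the form as a pseudodifferential operator.} For $\sigma\in\mathcal E$, Lemma \ref{lem:variation} gives
\[
\lambda(\cF^{(2)}(\sigma))=\sum_j\int\Div(\sigma\nabla\psi_j)\,G(D)\Div(\sigma\nabla v_j)\dd x=\frac12\int\sigma\,T\sigma\dd x .
\]
Here we have symmetrized, using that $G$ is even, and $T$ is the operator on $\A$ with amplitude
\begin{equation}\label{eq:T}
\sum_{\alpha,\beta}W_{\alpha\beta}(x,x')\,\xi_\alpha\xi_\beta\,G(\xi).
\end{equation}
The part of $G$ near the unit circle is a compactly supported distribution and contributes a smooth kernel. Thus $T$ is a classical pseudodifferential operator.

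\emph{Step 3: the kernel near the diagonal.} By Step 1 and analyticity there is an integer $\mu\ge0$ such that
\[
W_{\alpha\beta}(x,x+\omega)=\widetilde W_{\alpha\beta}(x,\omega)+O(|\omega|^{\mu+1})\qquad\text{for all }x\in\A,
\]
where the $\widetilde W_{\alpha\beta}$ are homogeneous polynomials of degree $\mu$ in $\omega$, and they do not all vanish at some $x=x_0\in\A$. We claim that $\mu$ is even and that
\begin{equation}\label{eq:hessian}
\widetilde W_{\alpha\beta}(x_0,\omega)=\partial_\alpha\partial_\beta\Theta(\omega),\qquad\Theta(\omega)=\Re\big(c\,(\omega_1+\ii\omega_2)^{\mu+2}\big),\quad c\in\C\setminus\{0\}.
\end{equation}
The symmetry of $W$ implies $\widetilde W_{\alpha\beta}(x,\omega)=\widetilde W_{\beta\alpha}(x,-\omega)$. If $\mu=0$, the matrix $(\widetilde W_{\alpha\beta})$ is therefore symmetric. It is trace-free by \eqref{eq:trace}, and \eqref{eq:hessian} follows.

Now let $\mu\ge1$. The expression $\partial_{x'_\gamma}W_{\alpha\beta}$ is symmetric in $\beta,\gamma$, and $\partial_{x_\gamma}W_{\alpha\beta}$ is symmetric in $\alpha,\gamma$. Their leading Taylor terms are $\pm\partial_{\omega_\gamma}\widetilde W_{\alpha\beta}$, which is consequently symmetric in all three indices. By Euler's identity $\widetilde W_{\alpha\beta}=\widetilde W_{\beta\alpha}$, so $\mu$ is even. By the Poincar\'e lemma, $(\widetilde W_{\alpha\beta}(x_0,\cdot))$ is the Hessian of a homogeneous polynomial $\Theta\neq0$ of degree $\mu+2$. Each $\widetilde W_{\alpha\beta}$ is harmonic in $\omega$, being the leading Taylor term of a solution of the Helmholtz equation in $x'$. Hence $\Delta\Theta$ has vanishing Hessian. It is homogeneous of degree $\mu\ge2$, so $\Delta\Theta=0$. This proves \eqref{eq:hessian}.

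\emph{Step 4: the principal symbol changes sign.} We reduce the amplitude \eqref{eq:T} to a symbol (see \cite[\S18.1]{Hormander}). This shows that $T$ has order $1-\mu$ and principal symbol
\[
T_0(x,\xi)=\sum_{\alpha,\beta}\widetilde W_{\alpha\beta}(x,-\ii\partial_\xi)\,\frac{\xi_\alpha\xi_\beta}{|\xi|},
\]
which is real and even in $\xi$. We insert \eqref{eq:hessian} and use the identity
\[
(\partial_{\xi_1}+\ii\partial_{\xi_2})^\mu\,\frac{(\xi_1+\ii\xi_2)^2}{|\xi|}=(-1)^\mu(2\mu-1)!!\,\frac{(\xi_1+\ii\xi_2)^{\mu+2}}{|\xi|^{2\mu+1}} .
\]
It follows that $T_0(x_0,\xi)$ is a non-zero real multiple of $\Theta(\xi)|\xi|^{-2\mu-1}$. As $\Theta$ changes sign, there is $\xi_0\ne0$ with $T_0(x,\xi_0)>0$ for all $x$ near $x_0$.

Take any finite number of non-zero functions $\chi_i\in C_c^\infty(\A;\R)$ with disjoint supports in this neighborhood, and put $\sigma_i:=P(\chi_i\cos(\tau\xi_0\cdot x))\in\mathcal E$. The operator $PTP$ has principal symbol $|\xi|^{8N}T_0$. Hence
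\[
\tau^{-(8N+1-\mu)}\int\sigma_i\,T\sigma_{i'}\dd x\longrightarrow\frac{|\xi_0|^{8N}}2\int T_0(x,\xi_0)\,\chi_i\chi_{i'}\dd x\qquad\text{as }\tau\to\infty .
\]
The limit is a positive definite diagonal matrix, which proves the assertion.
\end{proof}

\subsection{Construction of the cloak}
We call a zero of a map \emph{regular} if the derivative at this point is surjective.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:indefinite} and Lemma \ref{lem:quadratic}, the quadratic map $Q:=\pi\circ\cF^{(2)}:\mathcal E\to\R^r$ has a regular zero $\sigma_*\ne0$. We now choose the finite-dimensional space $\Sigma$ so large that it contains $\sigma_*$, that $Q'(\sigma_*)$ maps $\Sigma\cap\mathcal E$ onto $\R^r$, and that $\mathcal L\cX_{s_0}=\cR$. The last requirement can be met by Proposition \ref{prop:fredholm}(a).

We first construct an invisible bed without the cylinder. For $\sigma\in\Sigma\cap\mathcal E$ and $\bp\in\cX_{s_0}$ let
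\[
\Phi_\varepsilon(\sigma,\bp):=\varepsilon^{-2}\cF_0(\varepsilon\sigma+\varepsilon^2\bp)\in\cY_0 .
\]
Since $\mathcal L\sigma=0$, this map extends analytically to $\varepsilon=0$, with $\Phi_0(\sigma,\bp)=\cF^{(2)}(\sigma)+\mathcal L\bp$. As $Q(\sigma_*)=0$, there is $\bp_*$ with $\Phi_0(\sigma_*,\bp_*)=0$. This zero is regular: variations of $\bp$ produce $\cR$, and variations of $\sigma$ produce $\cY_0$ modulo $\cR$. By the implicit function theorem, $\Phi_\varepsilon$ has regular zeros $(\sigma_\varepsilon,\bp_\varepsilon)$ tending to $(\sigma_*,\bp_*)$ as $\varepsilon\to0$. Consequently
\[
\bp^\circ:=\varepsilon\sigma_\varepsilon+\varepsilon^2\bp_\varepsilon
\]
is a regular zero of $\cF_0:\mathcal U\to\cY_0$, and the associated function is $\eta=\varepsilon\sigma_*+o(\varepsilon)$ in $C^{\ell,1/2}$. We fix $\varepsilon>0$ so small that the bed $h=\operatorname{arsinh}\eta$ satisfies $0<\|h\|_{C^\ell}<\delta$. This remains true in a neighborhood of $\bp^\circ$.

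Now we insert the cylinder. Let $\mathcal J:\cY_0\to\cX_{s_0}$ be a bounded right inverse of $\cF_0'(\bp^\circ)$, and consider the map
\[
y\mapsto y-\cF_a(\bp^\circ+\mathcal Jy)
\]
in $\cY_0$. For $a=0$ it vanishes at $y=0$ together with its derivative. So it has Lipschitz constant at most $\frac14$ on a small closed ball around $0$. By \eqref{eq:C1} there is $a_0\in(0,a_1]$ such that for $0\le a\le a_0$ it is a contraction of this ball into itself. Its fixed point gives a zero of $\cF_a$ close to $\bp^\circ$.

The corresponding bed is real and has the properties in (a). It is smooth by Proposition \ref{prop:fredholm}(b). By Lemma \ref{lem:amplitude}(a), each $\phi_j$ extends to a solution of \eqref{eq:ww} that differs from $v_j\cosh z$ by an exponentially decaying field. Combining the solutions for $\cos(d_j\cdot x)$ and $\sin(d_j\cdot x)$ yields (b).
\end{proof}

\section{Conclusions}\label{sec:conclusions}
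We have proved that perfect cloaking occurs in the three-dimensional linear theory of water waves. A smooth and arbitrarily small deformation of the bed suppresses the entire outgoing wave of a thin vertical cylinder, for any finite set of incident directions. Ripples accumulating at the rim of the cloak cancel the high angular modes. Second-order scattering takes care of the finitely many conditions that the linearization misses.

The construction is perturbative and gives no numerical value for $a_0$, which depends on the annulus and on the directions. It therefore does not decide whether cylinders of arbitrary radius, including those in the computations of \cite{PN}, can be perfectly cloaked. It also leaves open whether one bed can cloak a cylinder from all directions at once, as an axisymmetric cloak would.

\appendix
\section{Regular zeros of quadratic maps}
The following lemma is the infinite-index case of a result from geometric control theory, see Agrachev and Sachkov \cite[Ch.~20]{AS}. We include a short proof.

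\begin{lem}\label{lem:quadratic}
Let $\mathcal E$ be an infinite-dimensional real vector space and $Q:\mathcal E\to\R^r$ a quadratic map. Suppose that for every linear functional $\lambda\ne0$ on $\R^r$ the form $\lambda\circ Q$ is positive definite on subspaces of arbitrarily large dimension. Then $Q$ has a regular zero $\sigma_*\neq0$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The hypothesis is inherited by all subspaces $\mathcal E'\subset\mathcal E$ of finite codimension. Call two vectors orthogonal if the symmetric bilinear map of $Q$ vanishes on them. The vectors orthogonal to a finite set form a subspace of finite codimension, and $Q$ is additive on orthogonal vectors. Therefore
\[
\mathcal C:=\bigcap_{\mathcal E'}\overline{Q(\mathcal E')}
\]
is a closed convex cone.

Suppose that $\mathcal C$ contains no line. Then some $\lambda\neq0$ is negative on $\mathcal C\setminus\{0\}$. The compact sets $\{y\in\overline{Q(\mathcal E')}:|y|=1,\ \lambda(y)\ge0\}$ form a downward directed family with empty intersection, so one of them is empty. Thus $\lambda\circ Q\le0$ on some $\mathcal E'$, contrary to the hypothesis. Hence there is a basis $\mathbf e_1,\dots,\mathbf e_r$ of $\R^r$ with $\pm\mathbf e_r\in\mathcal C$.

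By induction, the map $Q$ modulo $\R\mathbf e_r$ has a regular zero in every $\mathcal E'$. Its image on $\mathcal E'$ is thus a cone containing a neighborhood of $0$, that is, the whole quotient. So we can successively choose mutually orthogonal vectors $\sigma_j^\pm$, $j<r$, with $Q(\sigma_j^\pm)\in\pm\mathbf e_j+\R\mathbf e_r$. These images, together with $\pm\mathbf e_r$, generate $\R^r$ as a convex cone, and this property is stable under small perturbations. As $\pm\mathbf e_r\in\mathcal C$, we can add two further orthogonal vectors $\sigma_r^\pm$ such that all the $Q(\sigma_j^\pm)$, $j\le r$, generate $\R^r$ as a convex cone.

Then there are numbers $t_j^\pm>0$ with $\sum_{j,\pm}t_j^\pm Q(\sigma_j^\pm)=0$. The vector $\sigma_*:=\sum_{j,\pm}(t_j^\pm)^{1/2}\sigma_j^\pm$ satisfies $Q(\sigma_*)=0$. The vectors $Q'(\sigma_*)\sigma_j^\pm=2(t_j^\pm)^{1/2}Q(\sigma_j^\pm)$ span $\R^r$, so $\sigma_*$ is regular and non-zero.
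\end{proof}

\end{document}
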